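# Indecomposability of the Kuznetsov component of an Enriques surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kuznetsov component of every Enriques surface, however special, has no nontrivial semiorthogonal decomposition. The same follows for the Kuznetsov component of a general Artin–Mumford double solid.

**Contents**

1. Introduction
2. A t-structure on the Kuznetsov component
3. An inequality for semiorthogonal objects
4. Proof of Theorem 1.3

## 1. Introduction

Fix an algebraically closed field $k$ of characteristic different from $2$, and write $D(X)$ for the bounded derived category of coherent sheaves on a projective variety $X$. A *semiorthogonal decomposition* $\mathcal D=\langle\mathcal A,\mathcal B\rangle$ of a triangulated category is a pair of strictly full triangulated subcategories with $\operatorname{Hom}(\mathcal B,\mathcal A)=0$ such that every $F\in\mathcal D$ fits in a triangle
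$$B\to F\to A\to B[1],\qquad A\in\mathcal A,\ B\in\mathcal B. \tag{1.1}$$
The category is *indecomposable* if one of $\mathcal A,\mathcal B$ is always zero. For example, $D(X)$ is indecomposable when $X$ is smooth with trivial canonical bundle [Br], a smooth curve of positive genus [Ok], or a bielliptic surface [KO].

Enriques surfaces are the only minimal surfaces of Kodaira dimension zero whose derived categories decompose. Zube [Zu] found exceptional collections of ten line bundles on general Enriques surfaces, and Li, Nuer, Stellari and Zhao [LNSZ] constructed them on all Enriques surfaces.

**Definition 1.1.** Let $S$ be an Enriques surface. A *Fano collection* consists of line bundles $L_1,\dots,L_{10}$, with numerical classes $l_1,\dots,l_{10}$, satisfying the following conditions.

1. $l_i^2=0$, $l_i\cdot l_j=1$ for $i\ne j$, and $h=\sum l_i$ is nef.
2. $L_j\cong L_i(C)$ whenever $C$ is an irreducible curve of class $l_j-l_i$.

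The associated *Kuznetsov component* is
$$\mathcal Ku(S)=\{F\in D(S)\mid \operatorname{RHom}(L_i,F)=0\text{ for all }i\}.$$

Such collections always exist, and they are exceptional when suitably ordered (Lemma 2.1). The category $\mathcal Ku(S)$ determines $S$ [LNSZ, LSZ]. It contains no exceptional object, since its Euler form is negative definite. This does not exclude other decompositions, such as those with a phantom component.

**Problem 1.2.** Is $\mathcal Ku(S)$ indecomposable?

We know of no answer in the literature. Arguments for Calabi–Yau or fractional Calabi–Yau categories do not apply directly. The square of the Serre functor acts as $[4]$ on some objects of $\mathcal Ku(S)$, and as $[6]$ on the objects $\Sigma_b$ discovered in [LNSZ, LSZ]. On special surfaces the $\Sigma_b$ also have self-extensions.

**Theorem 1.3.** *For every Enriques surface $S$ and every Fano collection on it, $\mathcal Ku(S)$ is indecomposable. In particular, it contains no phantom or quasi-phantom subcategory.*

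There is no assumption on the $(-2)$-curves of $S$, and this matters for the following application. Take a general web of quadrics in $\mathbb P^3_{\mathbb C}$. Let $X$ be the Artin–Mumford double solid branched along its discriminant quartic, and let $S$ be its Reye congruence, which is a nodal Enriques surface. Ingalls and Kuznetsov [IK] define $\mathcal Ku(X)$ as the orthogonal to two line bundles on a small resolution of $X$. They prove that it is equivalent to the orthogonal to ten line bundles $\mathcal O_S(-F_i)$, where the $F_i$ are half-fibres with $F_i\cdot F_j=1$ for $i\neq j$.

The $F_i$ are nef, so condition (2) is vacuous and the $\mathcal O_S(F_i)$ form a Fano collection. Indecomposability is preserved by dualizing, and left and right orthogonals are equivalent. Hence we obtain the following.

**Corollary 1.4.** *The Kuznetsov component of a general Artin–Mumford double solid is indecomposable.*

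**Remark 1.5.** The theorem concerns admissible subcategories of $\mathcal Ku(S)$. We do not classify all semiorthogonal decompositions of $D(S)$.

The proof adapts Mukai's lemma [Mu], in the spectral sequence form used for instance in [IU]. In homological dimension two, that argument shows that semiorthogonal complexes have no extensions between their cohomology objects. Our heart in $\mathcal Ku(S)$ has homological dimension three, and its $\operatorname{Ext}^3$ groups come from the $\Sigma_b$. The main point, proved in Section 3, is that after suitable tilts these groups are outweighed by morphisms which also come from the $\Sigma_b$.

Section 2 combines known constructions. We induce the heart as in [BLMS], and we handle chains of $(-2)$-curves using the iterated extensions of [HP, Ka, KKS].

### Notations and Conventions

We write $\operatorname{Ext}^i(E,F)=\operatorname{Hom}(E,F[i])$, also for objects of a heart. The symbol $\omega$ denotes the canonical bundle, and $F\omega=F\otimes\omega$. On $S$ we have $\omega\not\cong\mathcal O$ and $\omega^2\cong\mathcal O$. Functors between derived categories are derived. Cohomology sheaves are written $\mathcal H^i$, and cohomology objects for other hearts are written $H^i$. Tilts are taken in the sense of [HRS].

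Semiorthogonal components of $D(S)$ are admissible and have Serre functors [BK]. They have classical generators, obtained by projecting one of $D(S)$.

## 2. A t-structure on the Kuznetsov component

### 2.1 Blocks

**Lemma 2.1.** *Every Enriques surface has a Fano collection. For any Fano collection the following hold.*

1. *The irreducible curves orthogonal to $h$ are $(-2)$-curves with classes of the form $l_j-l_i$. Drawing an arrow $i\to j$ for each of them divides $\{1,\dots,10\}$ into directed paths, called* blocks.
2. *The $L_i$ are exceptional. For $i\ne j$ we have $\operatorname{RHom}(L_i,L_j)=0$ unless $j$ comes after $i$ in the same block.*

*Proof.* The lattice $\operatorname{Num}(S)\cong U\oplus E_8(-1)$ contains ten classes with the required intersection numbers [CD]. Since $h^2=90$, a change of sign and reflections in $(-2)$-curves make $h$ nef.

The differences $l_j-l_i$ span a copy of $A_9(-1)$. Its discriminant $10$ is square-free, so it is all of $h^\perp$. An irreducible curve orthogonal to $h$ is therefore a $(-2)$-curve whose class is a root $l_j-l_i$. Two arrows with a common head or a common tail would give distinct curves with negative intersection. A directed cycle would give a numerically trivial nonzero effective divisor. This proves (1), and lets us choose lifts $L_i$ satisfying Definition 1.1(2).

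An effective divisor of class $l_j-l_i$ is supported on these curves. It must be the sum along a directed path from $i$ to $j$, so it belongs to $|L_j\otimes L_i^{-1}|$. Thus $\operatorname{Hom}(L_i,L_j\omega)=0$ for all $i,j$, and $\operatorname{Hom}(L_i,L_j)=0$ unless such a path exists. Now (2) follows from Serre duality and $\chi(L_i,L_j)=\delta_{ij}$. ∎

Put $r(F)=\operatorname{rank}F$, $d(F)=h\cdot c_1(F)-9r(F)$ and $v(F)=(r(F),d(F))$. Equip $\mathbb Z^2$ with the positive definite form
$$\langle(r,d),(r',d')\rangle=\frac{rr'}{10}+\frac{dd'}{90}.$$

**Lemma 2.2.** *For $E,F\in\mathcal Ku(S)$ we have $\chi(E,F)=-\langle v(E),v(F)\rangle$.*

*Proof.* Put $s=r(F)+\operatorname{ch}_2(F)$. The equations $\chi(L_i,F)=0$ say that $c_1(F)\cdot l_i=s$ for all $i$. Hence $c_1(F)\equiv sh/9$ and $d=10s-9r$. Riemann–Roch gives
$$\chi(F,F)=-r^2+2rs-\frac{10}{9}s^2=-\frac{r^2}{10}-\frac{d^2}{90}.$$
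The claim follows because $\chi$ is symmetric. ∎

### 2.2 Contracting the chains

Let $\pi\colon S\to Y$ contract the curves orthogonal to $h$. The projective surface $Y$ has rational double points of type $A$, the class $h$ descends to an ample class, and $\pi^*\omega_Y=\omega_S$. We define $r$ and $d$ on $Y$ by the same formulas. For $F$ perfect and $E\in D(Y)$, Serre duality reads $\operatorname{Hom}(F,E)^*\cong\operatorname{Hom}(E,F\omega[2])$.

We use the following descent result [KKS, Section 2]. *If $F\in D(S)$ satisfies $\operatorname{RHom}(F,\mathcal O_C(-1))=0$ for every contracted curve $C$, then $\pi_*F$ is perfect and $\pi^*\pi_*F\cong F$.* By Serre duality, the hypothesis is equivalent to $\operatorname{RHom}(\mathcal O_C(-1),F)=0$.

Consecutive members of a block differ by $L_j/L_i\cong\mathcal O_C(-1)$. Hence $M_b:=\pi_*L_i$ depends only on the block $b$ containing $i$. Let $n_b$ be the size of that block.

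**Lemma 2.3.** *Each $M_b$ is a reflexive sheaf of rank one with $d(M_b)=0$. There is a vector bundle $G_b$ on $Y$, an iterated extension of $n_b$ copies of $M_b$, such that*
$$\operatorname{RHom}(G_b,M_c)=k^{\delta_{bc}},\qquad \operatorname{RHom}(G_b,M_c\omega)=k^{\delta_{bc}}[-2]. \tag{2.1}$$
*Moreover, $R_b:=\operatorname{End}(G_b)\cong k[x]/(x^{n_b})$, and $\operatorname{Hom}(G_b,-)$ is an exact equivalence from the extension closure of $M_b$ to $\operatorname{mod}R_b$.*

*Proof.* Number the block $L_1,\dots,L_n$ and put $P_j=L_{j+1}/L_j$. We have
$$\operatorname{RHom}(P_j,L_j)=k[-1],\qquad \operatorname{RHom}(P_j,L_{j+1})=k[-2],$$
and $P_j$ is orthogonal to the other eight line bundles.

Starting from $U_n=L_n$, we construct bundles $U_j$ filtered by $L_n,\dots,L_j$ with $\operatorname{RHom}(P_m,U_j)=0$ for $m\ge j$. Given $U_{j+1}$, we have
$$\operatorname{RHom}(L_{j+1},U_{j+1})\cong\operatorname{RHom}(L_n,U_{j+1})=k.$$
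So composition with the generator of $\operatorname{Ext}^1(P_j,L_j)$ gives an isomorphism
$$\operatorname{Ext}^1(L_j,U_{j+1})\cong\operatorname{Ext}^2(P_j,U_{j+1})=k.$$
The nonsplit extension $0\to U_{j+1}\to U_j\to L_j\to0$ therefore has the required property.

By descent, $U_1=\pi^*G_b$ for a vector bundle $G_b$. We have $\operatorname{RHom}(U_1,L_1)=k=\operatorname{RHom}(L_n,U_1)$, and $U_1$ is orthogonal to the other blocks. Adjunction and Serre duality give (2.1).

Since $L_1$ is a quotient of $U_1$, we have $R^1\pi_*L_1=0$. So $M_b$ is a torsion-free sheaf, and $G_b$ is filtered by copies of it. In particular $M_b$ is saturated in a vector bundle, hence reflexive.

As $\operatorname{End}(M_b)=k$, the extension closure of $M_b$ is an exact abelian subcategory with unique simple object $M_b$. By (2.1), $G_b$ is a projective generator, and $R_b$ is local of dimension $n$.

Suppose $n>1$. The sheaf $M_b$ is invertible away from the singular point of its block. At that point the McKay correspondence [AV] identifies it with the ideal $(u,z)$ of $k[[u,w,z]]/(uw-z^n)$, whose local self-extension group is $k$. Since $H^1(\mathcal O_Y)=0$, we get $\dim\operatorname{Ext}^1(M_b,M_b)\le1$. Thus the radical of $R_b$ is generated by one element. ∎

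Put $G=\bigoplus G_b$ and $R=\prod R_b$, and let $\mathcal M\simeq\operatorname{mod}R$ be the extension closure of all the $M_b$. By Lemma 2.3, $G$ is flat over $R$ and $\operatorname{RHom}(G,G)=R$. So $-\otimes_RG$ embeds $D^b(\operatorname{mod}R)$ in $D(Y)$, with right orthogonal
$$\mathcal D=\{F\in D(Y)\mid\operatorname{RHom}(G,F)=0\}.$$
The inclusion of $\mathcal D$ has the left adjoint
$$\operatorname{pr}(F)=\operatorname{Cone}\big(\operatorname{RHom}(G,F)\otimes_RG\to F\big).$$

**Lemma 2.4.** *Every object of $\mathcal D$ is perfect, and $\pi_*\colon\mathcal Ku(S)\to\mathcal D$ is an equivalence preserving $r$ and $d$.*

*Proof.* The sheaves $\mathcal O_C(-1)$ lie in $\langle L_1,\dots,L_{10}\rangle$. By descent, $\pi_*$ embeds $\mathcal Ku(S)$ fully faithfully in $\mathcal D$, with perfect values.

Let $F\in\mathcal D$. We have $\pi_*\pi^*F=F$, and the fibres of $\pi$ have dimension at most one. So $\pi_*\mathcal H^q(\pi^*F)=0$ for $q\ll0$, and a bounded truncation $\widetilde F$ of $\pi^*F$ satisfies $\pi_*\widetilde F=F$. Take the triangle $E\to\widetilde F\to F'$ with $E\in\langle L_1,\dots,L_{10}\rangle$ and $F'\in\mathcal Ku(S)$. Then $\pi_*E$ lies both in $\mathcal D$ and in the triangulated category generated by $\mathcal M$. It is therefore zero, and $F\cong\pi_*F'$. ∎

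From now on we work in $\mathcal D$, and we denote its Serre functor by $\mathsf S$.

### 2.3 The heart

Let $\mathcal F_0$ be the class of torsion-free sheaves on $Y$ all of whose subsheaves have $d\le0$. Let $\mathcal T_0$ be the class of sheaves all of whose nonzero torsion-free quotients have $d>0$. Harder–Narasimhan filtrations show that $(\mathcal T_0,\mathcal F_0)$ is a torsion pair. It is invariant under $-\otimes\omega$, and $\mathcal M\subset\mathcal F_0$. We observe:

$$\text{a nonzero map from $M_b$ or $M_b\omega$ to $F\in\mathcal F_0$ is injective, with cokernel in }\mathcal F_0. \tag{2.2}$$

Indeed, the subsheaves of the cokernel have $d\le0$, so its torsion has finite length. This torsion vanishes because $M_b$ is reflexive and $F$ is torsion-free.

Let $\mathcal T$ consist of the sheaves whose $\mathcal F_0$-quotient lies in $\mathcal M$, and put
$$\mathcal F=\{F\in\mathcal F_0\mid\operatorname{Hom}(M_b,F)=0\text{ for all }b\}.$$
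By (2.2) and induction on the rank, $(\mathcal T,\mathcal F)$ is a torsion pair. We have $\mathcal T\cap\mathcal F_0=\mathcal M$, and $\mathcal M\omega\subset\mathcal F$ by (2.1).

The tilt $\langle\mathcal F[1],\mathcal T\rangle$ contains both $G$ and $G\omega[1]$. By Serre duality, its objects $N$ satisfy $\operatorname{Ext}^j(G,N)=0$ for $j\ne0,1$. The spectral sequence computing $\operatorname{RHom}(G,F)$ from the cohomology objects of $F$ therefore degenerates. Hence $\mathcal D$ is closed under truncations, and
$$\mathcal K=\langle\mathcal F[1],\mathcal T\rangle\cap\mathcal D$$
is the heart of a bounded t-structure on $\mathcal D$.

### 2.4 The objects $\Sigma_b$

Put $\Sigma_b=\operatorname{pr}(M_b\omega[1])$. By (2.1) there is a triangle $M_b\omega[1]\to\Sigma_b\to M_b$. Thus $\Sigma_b\in\mathcal K$ and $v(\Sigma_b)=0$.

For $F\in\mathcal D$ we have $\operatorname{RHom}(M_b,F)=0$, and so $\operatorname{RHom}(F,M_b\omega)=0$ by duality. Therefore
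$$\operatorname{RHom}(\Sigma_b,F)\cong\operatorname{RHom}(M_b\omega[1],F),\qquad \operatorname{RHom}(F,\Sigma_b)\cong\operatorname{RHom}(F,M_b). \tag{2.3}$$

**Lemma 2.5.**

1. *$\mathsf S\Sigma_b\cong\Sigma_b[3]$, and $\operatorname{RHom}(\Sigma_b,\Sigma_c)=0$ for $b\ne c$.*
2. *$\Sigma_b$ is simple in $\mathcal K$. Its extension closure $\mathcal Z_b$ is equivalent to $\operatorname{mod}R_b$, and $\mathsf SZ\cong Z[3]$ for all $Z\in\mathcal Z_b$.*
3. *For $M,N\in\mathcal K$ we have $\operatorname{Ext}^j(M,N)=0$ for $j\ge4$. If $\operatorname{Hom}(\Sigma_b,M)=0$ for all $b$, then also $\operatorname{Ext}^3(M,N)=0$.*
4. *Every $N\in\mathcal K$ has $d(N)\ge0$. If $d(N)=0$, then $r(N)\le0$, with equality only if $N\in\bigoplus\mathcal Z_b$.*

*Proof.* (1) The first assertion follows from (2.3) and Serre duality on $Y$. For the second, resolve $M_b$ by copies of $G_b$ and use (2.1) and (2.3).

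(2) Let $0\to U\to\Sigma_b\to V\to0$ be exact in $\mathcal K$, with $V\ne0$. Consider the exact sequence
$$0\to\mathcal H^{-1}U\to M_b\omega\to\mathcal H^{-1}V\to\mathcal H^0U\to M_b.$$
The map $M_b\omega\to\mathcal H^{-1}V$ is nonzero by (2.3). So (2.2) gives $\mathcal H^{-1}U=0$ and $\mathcal H^0U\in\mathcal F_0\cap\mathcal T=\mathcal M$. Thus $U\in\mathcal M\cap\mathcal D=0$.

The object $X_b=\operatorname{pr}(G_b\omega[1])$ is an iterated extension of copies of $\Sigma_b$, and $\mathcal H^{-1}X_b=G_b\omega$. Adjunction and (2.1) give
$$\operatorname{End}(X_b)=R_b,\qquad\operatorname{Ext}^1(X_b,\Sigma_b)=\operatorname{Hom}(G_b\omega,\Sigma_b)=0.$$
So $X_b$ is a projective generator of $\mathcal Z_b$. The functor $\mathsf S[-3]$ restricts to an autoequivalence of $\mathcal Z_b$. It fixes all isomorphism classes, because an indecomposable $R_b$-module is determined by its length.

(3) We have $\operatorname{Ext}^j(M,N)^*=\operatorname{Hom}(N,M\omega[2-j])$. This vanishes for $j\ge4$, and it equals $\operatorname{Hom}(\mathcal H^0N,(\mathcal H^{-1}M)\omega)$ for $j=3$. Under the stated hypothesis, (2.3) gives $(\mathcal H^{-1}M)\omega\in\mathcal F$, so this group vanishes too.

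(4) We have $d\ge0$ on $\mathcal T$ and $d\le0$ on $\mathcal F$, which gives the first assertion. Suppose $d(N)=0$. Since $R_b$ is self-injective, $X_b$ is an injective cogenerator of $\mathcal Z_b$. So the quotients of $N$ in $\bigoplus\mathcal Z_b$ have length at most $\sum_b\dim\operatorname{Hom}(N,X_b)$. Replacing $N$ by the kernel of the largest such quotient, we may assume $\operatorname{Hom}(N,\Sigma_b)=0$ for all $b$.

By (2.3), $\mathcal H^0N$ then lies in $\mathcal T_0$. It has $d=0$, so it has finite length. Hence $r(N)=-r(\mathcal H^{-1}N)\le0$. If equality holds, $N$ is a sheaf of finite length with $\operatorname{Hom}(G,N)=0$, so $N=0$. ∎

For $F\in\mathcal D$, consider the sum *without signs*
$$\|F\|=\sum_iv(H^iF),$$
where cohomology is taken in $\mathcal K$. By Lemma 2.5(4), it lies in the monoid $\{d>0\}\cup\{d=0,\ r\le0\}$. In this monoid a sum vanishes only if all its terms do.

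Let $\mathcal D_b$ be the triangulated category generated by $\Sigma_b$. By Lemma 2.5(1) and (4),
$$\|F\|=0\iff F\in\bigoplus\nolimits_b\mathcal D_b. \tag{2.4}$$

## 3. An inequality for semiorthogonal objects

Fix a semiorthogonal decomposition $\mathcal D=\langle\mathcal A,\mathcal B\rangle$. This section proves the following.

**Proposition 3.1.**

1. *Each $\Sigma_b$ belongs to $\mathcal A$ or to $\mathcal B$.*
2. *For all $A\in\mathcal A$ and $B\in\mathcal B$ we have $\langle\|A\|,\|B\|\rangle\le0$.*

### 3.1 Good hearts

Consider a bounded heart in $\mathcal D$ in which some shift of each $\Sigma_b$ is a simple object, and between whose objects $\operatorname{Ext}^j$ vanishes for $j\ge4$. When working in such a heart, we write $\Sigma_b$, $\mathcal Z_b$ and $X_b$ for the shifts that lie in it.

Each $\mathcal Z_b$ is a Serre subcategory in which $X_b$ is both a projective generator and an injective cogenerator. So every object $N$ has a largest subobject $s_bN$ and a largest quotient $q_bN$ in $\mathcal Z_b$. They are determined by the $R_b$-modules $\operatorname{Hom}(X_b,N)$ and $\operatorname{Hom}(N,X_b)$. Put $s=\bigoplus s_b$ and $q=\bigoplus q_b$.

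The following conditions on the heart are equivalent.

- (a) $\operatorname{Ext}^3(M,N)=0$ whenever $sM=0$.
- (b) $\operatorname{Ext}^3(M,N)=0$ whenever $qN=0$.
- (c) $\dim\operatorname{Ext}^3(M,N)=\dim\operatorname{Hom}(qN,sM)$ for all $M,N$.

Indeed, (a) gives
$$\operatorname{Ext}^3(M,N)\cong\operatorname{Ext}^3(sM,N)\cong\operatorname{Hom}(N,sM)^*=\operatorname{Hom}(qN,sM)^*.$$
Dually (b) implies (c), and (c) clearly implies both. We call the heart *good* if these conditions hold. The heart $\mathcal K$ is good by Lemma 2.5. The notion is unchanged on passing to the opposite category.

Given a good heart $\mathcal G$ and a block $b$, let $\mathcal N=\{N\in\mathcal G\mid s_bN=0\}$. Let $\mathcal G^\flat$ be the tilt at the torsion pair $(\mathcal Z_b,\mathcal N)$, normalized to have the torsion pair $(\mathcal N,\mathcal Z_b[-1])$. The dual construction gives a heart $\mathcal G^\sharp$ containing $\mathcal Z_b[1]$.

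**Lemma 3.2.** *The hearts $\mathcal G^\flat$ and $\mathcal G^\sharp$ are good.*

*Proof.* By duality it suffices to treat $\mathcal G^\flat$.

A nonzero subobject of $\Sigma_b[-1]$ has the form $Z[-1]$ with $Z\in\mathcal Z_b$. The quotient is $\ker(Z\to\Sigma_b)$, which lies in $\mathcal Z_b\cap\mathcal G^\flat=0$. So $\Sigma_b[-1]$ is simple.

For $c\ne b$, a nonzero quotient $V$ of $\Sigma_c$ in $\mathcal G^\flat$ lies in $\mathcal N$. The map $\Sigma_c\to V$ is injective in $\mathcal G$, with cokernel in $\mathcal Z_b$. This extension splits by Lemma 2.5(1), so the cokernel is zero. Thus $\Sigma_c$ is simple.

Let $M,N\in\mathcal N$ and $Z\in\mathcal Z_b$. The only group in degree at least $4$ that needs checking is
$$\operatorname{Ext}^4(M,Z[-1])\cong\operatorname{Hom}(Z,M)^*=0.$$

Finally we check (b). An object of $\mathcal G^\flat$ with $q^\flat=0$ is an object $N\in\mathcal N$ with $qN\in\mathcal Z_b$. Then $\operatorname{Ext}^3(M,N)=0$ by (c) in $\mathcal G$, and $\operatorname{Ext}^3(Z[-1],N)=\operatorname{Ext}^4(Z,N)=0$. ∎

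The operations $\flat$ and $\sharp$ are inverse to each other. From now on we consider only hearts obtained from $\mathcal K$ by finitely many of these operations, at any blocks.

For $F\in\mathcal D$, put $s_bF=\bigoplus_is_bH^iF$ and $q_bF=\bigoplus_iq_bH^iF$. We regard these as $R_b$-modules through $\operatorname{Hom}(X_b,-)$.

**Lemma 3.3.** *The tilt $\flat$ at $b$ has the following effect.*

1. *It does not change $\sum_iv(H^iF)$, nor $s_cF$ and $q_cF$ for $c\ne b$.*
2. *$q_b^\flat F\cong s_bF$, functorially in $F$.*
3. *If $\operatorname{RHom}(\Sigma_b,F)=0$, then $s_b^\flat F\cong q_bF$.*

*Proof.* In $\mathcal G^\flat$ there are functorial exact sequences
$$0\to H^iF/s_bH^iF\to H^i_\flat F\to(s_bH^{i+1}F)[-1]\to0.$$
These give (2). They also give (1), since $v(\Sigma_b)=0$ and distinct blocks are orthogonal.

For (3), write $X=X_b$. For $Z\in\mathcal Z_b$ we have $\operatorname{Ext}^1(X,Z)=0$ and $\operatorname{Ext}^2(X,Z)\cong\operatorname{Ext}^1(Z,X)^*=0$. There is a triangle
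$$\tau_{\le i-1}F\to\tau^\flat_{\le i-1}F\to(s_bH^iF)[-i].$$
Using $\operatorname{RHom}(X,F)=0$, we obtain isomorphisms of $R_b$-modules
$$\begin{aligned}\operatorname{Hom}(X[-1],H^i_\flat F)&\cong\operatorname{Ext}^{i+1}(X,\tau^\flat_{\ge i}F)\cong\operatorname{Ext}^{i+2}(X,\tau^\flat_{\le i-1}F)\\&\cong\operatorname{Ext}^{i+2}(X,\tau_{\le i-1}F)\cong\operatorname{Ext}^3(X,H^{i-1}F)\\&\cong\operatorname{Ext}^3(X,q_bH^{i-1}F)\cong\operatorname{Hom}(q_bH^{i-1}F,X)^*.\end{aligned}$$
The claim follows because $\operatorname{Hom}_{R_b}(V,R_b)^*\cong V$ for every finite $R_b$-module $V$. ∎

### 3.2 The spectral sequence

For $R_b$-modules write $[V,W]=\dim\operatorname{Hom}_{R_b}(V,W)$. On Jordan blocks of sizes $m$ and $n$ this equals $\min(m,n)$, so it is symmetric. Given $A\in\mathcal A$, $B\in\mathcal B$ and one of our good hearts, put
$$p_b=[q_bB,s_bA],\qquad e_b=[q_bA,s_bB].$$

**Lemma 3.4.** *We have $-\langle\|A\|,\|B\|\rangle\ge2\sum_b(p_b-e_b)$.*

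*Proof.* The Postnikov filtrations, taken in a dg enhancement, give a spectral sequence
$$E_2^{j,m}=\bigoplus_i\operatorname{Ext}^j(H^iB,H^{i+m}A)\Longrightarrow\operatorname{Ext}^{j+m}(B,A)=0.$$
Only the columns $j=0,1,2,3$ occur. Let $E_j$ be the total dimension of column $j$, and let $\rho_{jj'}$ be the total rank of the differentials from column $j$ to column $j'$. Since the abutment is zero,
$$E_0=\rho_{02}+\rho_{03},\quad E_1=\rho_{13},\quad E_2=\rho_{02},\quad E_3=\rho_{13}+\rho_{03}.$$
By Lemmas 2.2 and 3.3(1),
$$-\langle\|A\|,\|B\|\rangle=E_0-E_1+E_2-E_3=2(E_0-E_3).$$
Condition (c) gives $E_3=\sum e_b$. The inclusions $\operatorname{Hom}(qM,sN)\subset\operatorname{Hom}(M,N)$ give $E_0\ge\sum p_b$. ∎

We also need an elementary fact. Let $\nu_m(U)$ be the number of Jordan blocks of size at least $m$ in an $R_b$-module $U$.

**Lemma 3.5.** *Let $0\to V\to W\xrightarrow{\varphi}k\to0$ be an exact sequence of finite $R_b$-modules. Let $m$ be the least integer for which $\varphi$ is nonzero on $\ker(x^m|_W)$. Then $[W,U]-[V,U]=\nu_m(U)$ for all $U$.*

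*Proof.* Choose a Jordan decomposition of $W$. The smallest block on which $\varphi$ is nonzero has size $m$. By subtracting multiples of its generator from the other generators, we can make $\varphi$ vanish on all other blocks. So $V$ is obtained from $W$ by shortening one block from size $m$ to size $m-1$. ∎

### 3.3 Proof of Proposition 3.1

(1) Take the triangle $B\to\Sigma_b\to A$ of (1.1). Since $\Sigma_b$ is simple, either $H^0B\to\Sigma_b$ is surjective or $\Sigma_b\to H^0A$ is injective. In both cases the long exact sequence gives $\|A\|=\|B\|$.

We shall find a good heart in which $\sum_c(p_c-e_c)\ge0$. The two cases are exchanged by passing to the opposite category, so we treat the first. Then
$$0\to H^{-1}A\to H^0B\to\Sigma_b\to0$$
is exact, and $H^{i-1}A\cong H^iB$ for $i\ne0$.

For $c\ne b$ it follows that $s_cA\cong s_cB$ and $q_cA\cong q_cB$, so $p_c=e_c$. Since $\operatorname{Ext}^1(\Sigma_b,X_b)=0$, we also have exact sequences
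$$0\to q_bA\to q_bB\xrightarrow{\varphi}k\to0,\qquad0\to s_bA\to s_bB\xrightarrow{\psi}k.$$
Here $\psi$ factors through $\varphi$. Let $m$ be the integer attached to $\varphi$ by Lemma 3.5.

If $\psi=0$, then $p_b-e_b=\nu_m(s_bA)\ge0$, and we have the required heart. Otherwise let $m'$ be the integer attached to $\psi$. Then $m'\ge m$, and
$$p_b-e_b=\nu_m(s_bA)-\nu_{m'}(q_bA). \tag{3.1}$$
In that case, tilt by $\flat$ at $b$ and shift the triangle by $[-1]$. By Lemma 3.3(2) we are again in the first case. The new $\varphi$ is the old $\psi$, and the new $q_bA$ is the old $s_bA$.

Suppose this process never reaches $\psi=0$. Let $m_t$ and $Q_t$ be the values of $m$ and $q_bA$ after $t$ tilts. The sequence $m_t$ is nondecreasing and bounded by $n_b$, so it is eventually a constant $m$. For large $t$, equation (3.1) becomes
$$p_b-e_b=\nu_m(Q_{t+1})-\nu_m(Q_t).$$
Nonnegative integers cannot decrease forever, so $p_b\ge e_b$ for some $t$.

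Lemma 3.4 now gives $\langle\|A\|,\|A\|\rangle\le0$, whence $\|A\|=\|B\|=0$. By (2.4), $A$ and $B$ lie in $\bigoplus\mathcal D_c$. Their summands in $\mathcal D_b$ form a triangle $B_b\to\Sigma_b\to A_b$.

If both summands were nonzero, the top cohomology of $B_b$ would map nontrivially to the bottom cohomology of $A_b$, through $\Sigma_b$. This would give $\operatorname{RHom}(B_b,A_b)\ne0$, which is impossible. So $\Sigma_b$ is isomorphic to $A_b$ or to $B_b$.

(2) Given $A$ and $B$, choose among our good hearts one minimizing $\sum_be_b$. Fix $b$. Tilting at $b$ leaves $e_c$ unchanged for $c\ne b$.

If $\Sigma_b\in\mathcal A$, then $\operatorname{RHom}(B,\Sigma_b)=0$, and so $\operatorname{RHom}(\Sigma_b,B)=0$ by Lemma 2.5(1). Lemma 3.3 gives
$$e_b^\flat=[q_b^\flat A,s_b^\flat B]=[s_bA,q_bB]=p_b.$$

If $\Sigma_b\in\mathcal B$, then $\operatorname{RHom}(\Sigma_b,A)=0$. Lemma 3.3, applied to the $\sharp$-tilted heart, gives
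$$e_b^\sharp=[q_b^\sharp A,s_b^\sharp B]=[s_bA,q_bB]=p_b.$$

In either case, minimality yields $p_b\ge e_b$. Lemma 3.4 completes the proof. ∎

## 4. Proof of Theorem 1.3

We apply Proposition 3.1 to the components of points and of line bundles on curves.

Let $N\in\mathcal K$, and take its triangle $B\to N\to A$. There is an exact sequence
$$0\to H^{-1}A\to H^0B\to N\to H^0A\to H^1B\to0,$$
and $H^{i-1}A\cong H^iB$ for $i\ne0,1$. Let $N'\subset N$ be the image of $H^0B$. Then
$$\|B\|=u+v(N'),\qquad\|A\|=u+v(N/N'), \tag{4.1}$$
where $u=v(H^{-1}A)+\sum_{i\ne0}v(H^iB)$ is the class of an object of $\mathcal K$.

We say that a subcategory has *degree zero* if $d\|F\|=0$ for all its objects $F$.

**Lemma 4.1.** *If $\mathcal A$ or $\mathcal B$ has degree zero, then $\mathcal A=0$ or $\mathcal B=0$.*

*Proof.* For a closed point $y\in Y$, put $N_y=\operatorname{pr}(\mathcal O_y)$. Then $N_y=F_y[1]$, where $F_y$ is the kernel of the surjection
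$$\operatorname{Hom}(G,\mathcal O_y)\otimes_RG\to\mathcal O_y.$$
The sheaf $F_y$ is a nonzero subsheaf of an object of $\mathcal M$, and $\operatorname{Hom}(G,F_y)=0$. So $F_y\in\mathcal F$, and $N_y$ is a nonzero object of $\mathcal K$ with $d(N_y)=0$.

By (2.1) and (2.3), there are no nonzero morphisms between $N_y$ and $\Sigma_b$ in either direction. Since $\mathsf S\Sigma_b\cong\Sigma_b[3]$, it follows that

$$\operatorname{RHom}(N_y,\Sigma_b)\text{ and }\operatorname{RHom}(\Sigma_b,N_y)\text{ are concentrated in degrees }1\text{ and }2. \tag{4.2}$$

In contrast, let $0\ne E\in\mathcal D_b$ have lowest and highest cohomology in degrees $a\le a'$. Then
$$\operatorname{Ext}^a(\Sigma_b,E)\ne0,\qquad\operatorname{Ext}^{a'+3}(\Sigma_b,E)\cong\operatorname{Hom}(H^{a'}E,\Sigma_b)^*\ne0.$$
So $\operatorname{RHom}(\Sigma_b,E)$, and dually $\operatorname{RHom}(E,\Sigma_b)$, is nonzero in two degrees at least three apart.

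Take the triangle $B\to N_y\to A$. By (4.1) and the hypothesis, $d\|A\|=d\|B\|=0$. Both vectors thus lie on the ray $\{d=0,\ r\le0\}$. By Proposition 3.1(2), one of them is zero.

Suppose $\|A\|=0$, and suppose $A$ has a nonzero summand in $\mathcal D_b$. Then $\operatorname{RHom}(\Sigma_b,A)\ne0$, so $\Sigma_b\in\mathcal A$ by Proposition 3.1(1). Hence $\operatorname{RHom}(A,\Sigma_b)\cong\operatorname{RHom}(N_y,\Sigma_b)$, contradicting (4.2). By (2.4), $A=0$. In the same way, $\|B\|=0$ implies $B=0$. Therefore each $N_y$ lies in exactly one of $\mathcal A$ and $\mathcal B$.

For $F\in\mathcal D$, the complex $\operatorname{RHom}(N_y,F)=\operatorname{RHom}(\mathcal O_y,F)$ vanishes exactly when $y\notin\operatorname{Supp}F$. Let $A_0$ and $B_0$ be classical generators of $\mathcal A$ and $\mathcal B$. Then
$$N_y\in\mathcal B\iff y\notin\operatorname{Supp}A_0,\qquad N_y\in\mathcal A\iff y\notin\operatorname{Supp}\mathsf SB_0.$$
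So the connected surface $Y$ is the disjoint union of these two closed supports. One of them is empty, which proves the lemma. ∎

**Lemma 4.2.** *If $\mathcal A$ and $\mathcal B$ are both nonzero, there is an object $A\in\mathcal A$ with $r\|A\|<0$.*

*Proof.* Neither component contains an object $F$ with $r\|F\|=0<d\|F\|$. Otherwise the other component would have degree zero by Proposition 3.1(2), contrary to Lemma 4.1.

Choose a smooth connected curve $\Gamma$ of class $mh$ in the smooth locus of $Y$, and let $g$ be its genus. The bundle $G|_\Gamma$ is filtered by line bundles of degree $9m$. So a general line bundle $W$ on $\Gamma$ of degree $g-1+9m$ satisfies $\operatorname{RHom}(G,W)=0$. As a torsion sheaf on $Y$, it lies in $\mathcal K$, and $r(W)=0<d(W)$.

Take the triangle $B\to W\to A$. If one of $\|A\|$, $\|B\|$ were zero, the other would equal $v(W)$ by (4.1), which we have excluded. So both vectors are nonzero, and by the first paragraph both have $r\ne0$. By Proposition 3.1(2), $r\|A\|$ and $r\|B\|$ have opposite signs.

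The subobject $W'\subset W$ in (4.1) is a sheaf, since $\mathcal H^{-1}W'\subset\mathcal H^{-1}W=0$. Thus
$$r\|B\|-r\|A\|=2r(W')\ge0,$$
and so $r\|A\|<0$. ∎

Now suppose that $\mathcal D=\langle\mathcal A,\mathcal B\rangle$ with both components nonzero. Since $\mathcal A$ is admissible, we also have $\mathcal D=\langle\mathcal A^\perp,\mathcal A\rangle$, again with both components nonzero. Applying Lemma 4.2 to the two decompositions gives $A\in\mathcal A$ and $A'\in\mathcal A^\perp$ with $r\|A\|<0$ and $r\|A'\|<0$. Both vectors have $d\ge0$, so
$$\langle\|A'\|,\|A\|\rangle>0.$$
This contradicts Proposition 3.1(2) for the second decomposition. Hence $\mathcal D$ is indecomposable, and by Lemma 2.4 so is $\mathcal Ku(S)$. ∎
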